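\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Optimal bounds on the Casimir-Polder potential and decay rate of an atom near a lithographed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The first Born approximation gives radiative corrections to an atom near a half-space carrying an arbitrarily shaped deposition, but it needs a weak dielectric and has no error estimate. Here the exact response of an isotropic atom is bounded in terms of first-order quantities alone, for any shape and any dielectric contrast. In the non-retarded regime the ratio of the exact to the first-order Casimir-Polder shift has a lower bound that depends only on the two permittivities. It is optimal whenever the permittivity $\epsilon$ of the deposition does not exceed that of the substrate. Without a substrate the ratio lies between $3/(2\epsilon+1)$ and $(5\epsilon+1)/(6\epsilon)$, and both constants are optimal. Many-body screening therefore never removes half of the pairwise van der Waals attraction. A fully retarded lower bound and bounds on the non-radiative decay rate are also derived.
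\end{abstract}

\maketitle

\section{Introduction}

A material body changes the electromagnetic vacuum around it, and so changes the energy levels and lifetimes of a nearby atom \cite{CP,SB}. These effects are not additive over the parts of the body. Exact results are consequently scarce, particularly for the sharp-edged structures produced by lithography.

One way to handle arbitrary shapes is the Born expansion of the Green's function in the susceptibility of the body \cite{BW,Golestanian}. Bennett \cite{Bennett} took a half-space as the unperturbed system and obtained the first-order Green's function for any deposition on it. That result is restricted to depositions with $\epsilon<2$, and its error is not estimated. The related pairwise summation has been tested against solvable geometries, where its error can be large \cite{Bitbol}. Surface-scattering expansions reach high contrast \cite{BE}, but their accuracy is assessed numerically, one geometry at a time.

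Rigorous shape-independent bounds are also known. Those of Refs.~\cite{Shim,Venkataram} refer to a simple domain enclosing the structure, so they do not distinguish between structures inside that domain. The only general comparison with the first Born term that we know of places the exact response between $1/\epsilon$ and $1$ times that term. This is an elementary energy estimate, familiar from inverse conductivity problems \cite{KSS}.

Here we go beyond that estimate. Let $\eta$ be the permittivity of the substrate, $\R$ the exact orientation-averaged response due to the deposition, and $\R_1$ its first Born approximation. We prove that in the non-retarded regime, for every shape and all $\epsilon>1$, $\eta\geq1$,
\begin{equation}\label{Main}
\frac{1+\theta}{\epsilon+\theta}\leq\frac{\R}{\R_1}\leq1,\qquad
\theta=\min\left\{\frac{\epsilon}{2\eta^2},\,\frac{2}{1+\sqrt{1+8\eta^2}}\right\}.
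\end{equation}
The lower bound is optimal whenever $\epsilon(\epsilon+1)\leq2\eta^2$. This includes a structure made of the same material as its substrate. For a body in vacuum ($\eta=1$) we find both optimal constants for every $\epsilon$:
\begin{equation}\label{MainFree}
\frac{3}{2\epsilon+1}\leq\frac{\R}{\R_1}\leq\frac{5\epsilon+1}{6\epsilon}.
\end{equation}
Throughout, `optimal' means equal to the infimum or supremum over shapes. Equation \eqref{Retarded} below is a lower bound that includes retardation.

Our main tool is the translation method of Tartar, Murat, Lurie and Cherkaev \cite{Milton}. It yields the Hashin-Shtrikman bounds for composites, and Kang and Milton \cite{KM} used it to bound the volume of an inclusion from boundary data. The new ingredients here are a translation adapted to the field of a dipole and its image (Appendix \ref{AppA}), and an exact diagonalisation of the second Born term in vacuum (Appendix \ref{AppB}).

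\section{Theoretical Background}

We set $\hbar=c=\epsilon_0=1$ and take all media to be local, isotropic and non-magnetic. The background permittivity $\epsilon_b$ is $\eta$ for $z<0$ and $1$ for $z>0$. The deposition has susceptibility $\chi=\epsilon-1$ and fills a measurable set $V$ of non-zero volume in $z>0$. Its boundary need not be smooth. The atom is at $\B r_\text{A}$, with $z_\text{A}>0$, a positive distance from $V$. When $\eta=1$ we allow $V$ to lie anywhere in space.

The Green's function $\B W$ of $\nabla\times\nabla\times{}-\omega^2(\epsilon_b+\chi1_V)$ differs from that of the bare half-space by
\begin{equation}\label{Dyson}
\Delta\B W(\B r,\B r')=\omega^2\chi\int_Vd^3\B s\;\B W^\text{HS}(\B r,\B s)\,\B W(\B s,\B r').
\end{equation}
An isotropic atom is sensitive only to $\R=\omega^2\,\text{Tr}\,\Delta\B W(\B r_\text{A},\B r_\text{A})$. We define two $3\times3$ matrix fields by
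\begin{equation}
\B E(\B r)=\omega^2\B W^\text{HS}(\B r,\B r_\text{A}),\qquad \B M(\B r)=-\omega^2\Delta\B W(\B r,\B r_\text{A}).
\end{equation}
Column $j$ of $\B E$ is the field of a unit dipole along the $j$ axis above the bare substrate. We write $\B E:\B M=\sum_{ij}E_{ij}M_{ij}$, use $\|\cdot\|$ for the $L^2$ norm, and let differential operators act column by column. Reciprocity and Eq.~\eqref{Dyson} give
\begin{equation}\label{RDef}
\R=\chi\int_V\B E:(\B E-\B M),\qquad \R_1=\chi\int_V\B E:\B E.
\end{equation}
Here $\R_1$ is the trace of the first-order term of Ref.~\cite{Bennett}, multiplied by $\omega^2$.

At imaginary frequency $\omega=i\xi$ all fields are real, with $\epsilon>1$ and $\eta\geq1$. The wave equation becomes
\begin{equation}\label{Wave}
\epsilon_b\B M+\xi^{-2}\nabla\times\nabla\times\B M=\B P,\qquad \B P=\chi1_V(\B E-\B M).
\end{equation}
This is the Euler-Lagrange equation of the strictly convex functional
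\begin{equation}\label{J}
J[\B M]=\chi\int_V|\B E-\B M|^2+\int\epsilon_b|\B M|^2+\xi^{-2}\|\nabla\times\B M\|^2 .
\end{equation}
At the minimiser the last two terms add up to $\int\B P:\B M$, so $\R=\min J$.

The non-retarded regime is the limit $\xi\to0$ at fixed $\epsilon$ and $\eta$. The last term of \eqref{J} is then replaced by the constraint $\nabla\times\B M=0$, and the method of images gives, for $z>0$,
\begin{equation}\label{Image}
4\pi\B E=\B T_1+\beta\,\B T_2\,\text{diag}(-1,-1,1),\qquad
\B T_i=\frac{3\B n_i\otimes\B n_i-\mathbb I}{r_i^3},\qquad \beta=\frac{\eta-1}{\eta+1}.
\end{equation}
The vectors $r_1\B n_1$ and $r_2\B n_2$ run to the field point from the atom and from its mirror image.

We also use the spectral representation of Bergman \cite{Bergman,Milton}. Let $K$ map a source $\B P$ supported in $V$ to the restriction to $V$ of the solution $\B M$ of the first equation in \eqref{Wave}. It is symmetric, and $0\leq K\leq1$ because $\int\B P:\B M\geq\|\B M\|^2$. Since $\B P=\chi(1+\chi K)^{-1}\B E$,
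\begin{equation}\label{Spectral}
\frac{\R}{\R_1}=\int_0^1\frac{d\nu(\lambda)}{1+\chi\lambda},\qquad
\bar\lambda\equiv\int\lambda\,d\nu=\frac{\int_V\B E:K\B E}{\int_V|\B E|^2},
\end{equation}
where $\nu$ is a probability measure independent of $\chi$. This gives the elementary estimate $1/\epsilon\leq\R/\R_1\leq1$. The second Born term is $-\chi\bar\lambda\R_1$.

\section{Bounds on the modified Green's function}

\subsection{General bound at imaginary frequency}

We will subtract from $J$ a term whose integral is small, and then minimise point by point. With $\B M_j$ the columns of $\B M$, introduce the principal minors $C_x=(\B M_y\times\B M_z)_x$, $C_y=(\B M_z\times\B M_x)_y$ and $C_z=(\B M_x\times\B M_y)_z$. Set
\begin{equation}
N(\B M)=\eta\,(C_x+C_y)+C_z .
\end{equation}
In terms of $p_\pm=(M_{xx}\pm M_{yy})/\sqrt2$ and $q_\pm=(M_{xy}\pm M_{yx})/\sqrt2$, for any real $\theta$,
\begin{align}\label{Squares}
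|\B M|^2-2\theta N={}&(M_{zz}-\sqrt2\,\eta\theta p_+)^2+(1-\theta-2\eta^2\theta^2)p_+^2+(1+\theta)(p_-^2+q_+^2)\notag\\
&+(1-\theta)q_-^2+\sum_{\mu=x,y}\left(M_{\mu z}^2+M_{z\mu}^2+2\eta\theta M_{\mu z}M_{z\mu}\right).
\end{align}
The positive root of $1-\theta-2\eta^2\theta^2$ is
\begin{equation}
\theta_*=\frac{2}{1+\sqrt{1+8\eta^2}} .
\end{equation}
As $\theta_*\leq1/2$ and $\eta\theta_*<1$, the form \eqref{Squares} is non-negative for $0\leq\theta\leq\theta_*$. Apply this to the matrix with entries $|M_{ij}|$ on and above the diagonal and $-|M_{ij}|$ below it. Its principal minors are at least $|C_k(\B M)|$, so
\begin{equation}\label{Abs}
2\theta_*\left(\eta|C_x|+\eta|C_y|+|C_z|\right)\leq|\B M|^2 .
\end{equation}

Now let $V$ lie in a box with half-sides $b_x,b_y,b_z$ along the axes. Let $h_k$ be the continuous function of the $k$th coordinate that vanishes at the centre of the box, has slope $\eta,\eta,1$ (for $k=x,y,z$) across the box, and is constant beyond it. Then
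\begin{equation}
|\B h|^2\leq\ell^2\equiv\eta^2(b_x^2+b_y^2)+b_z^2 .
\end{equation}
The function $N_h=\sum_kh_k'C_k$ equals $N$ in $V$, and \eqref{Abs} gives $2\theta_*|N_h|\leq|\B M|^2$ everywhere. Integration by parts gives
\begin{equation}\label{Null}
\left|\int N_h\right|=\bigg|\int\sum_{ijk}\varepsilon_{kij}\,h_k\,\B M_j\cdot(\nabla\times\B M_i)\bigg|\leq\ell\,\|\B M\|\,\|\nabla\times\B M\| ,
\end{equation}
with $\varepsilon_{kij}$ the Levi-Civita symbol. This holds for smooth fields of compact support, and by density whenever the right-hand side is finite.

Choose any real $\theta$ with $|\theta|\leq(1-\delta)\theta_*$, where $\delta=(\theta\xi\ell)^2$. By \eqref{Null},
\begin{equation}
2|\theta|\left|\int N_h\right|\leq\delta\|\B M\|^2+\xi^{-2}\|\nabla\times\B M\|^2 .
\end{equation}
Together with $\epsilon_b\geq1$ this implies
\begin{equation}
J[\B M]\geq\int\left[\chi1_V|\B E-\B M|^2+(1-\delta)|\B M|^2-2\theta N_h\right].
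\end{equation}
The integrand is non-negative outside $V$. Inside $V$ we minimise it over all matrices $\B M$, and obtain
\begin{equation}\label{Retarded}
\R_1-\chi^2\int_V\B E:\mathbb A^{-1}\B E\;\leq\;\R\;\leq\;\R_1 .
\end{equation}
Here $\mathbb A$ is the constant symmetric $9\times9$ matrix defined by $\B M:\mathbb A\B M=(\epsilon-\delta)|\B M|^2-2\theta N(\B M)$. It satisfies $\mathbb A\geq\chi$.

Equation \eqref{Retarded} holds at every imaginary frequency and every contrast. Like the first Born term, it needs only a single volume integral of the half-space field. For small $\theta$ its left-hand side is
\begin{equation}
\frac{\R_1}{\epsilon}-\frac{2\theta\chi^2}{\epsilon^2}\int_VN(\B E)+O(\theta^2).
\end{equation}
Since $\theta$ can have either sign, it strictly improves the elementary estimate unless $\int_VN(\B E)=0$.

\subsection{Non-retarded regime}

For curl-free $\B M$, Eq.~\eqref{Null} gives $\int N_h=0$. Enlarging the box without limit gives $\int N=0$, so $V$ may now be unbounded. The same argument, with $\delta=0$ and $0\leq\theta\leq\theta_*$, yields
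\begin{equation}\label{Local}
\R\geq\int_V\min_{\B M}\left[\chi|\B E|^2-2\chi\,\B E:\B M+\epsilon|\B M|^2-2\theta N(\B M)\right].
\end{equation}

The geometry can be eliminated from this expression. Put $\theta_0=1/(2\eta^2)$ and $Q(\B M)=|\B M|^2-2\theta_0N(\B M)$. In Appendix \ref{AppA} we prove that the field \eqref{Image} satisfies
\begin{equation}\label{Key}
(1+\theta_0)\,(\B E:\B M)^2\leq|\B E|^2\,Q(\B M)
\end{equation}
at every point above the substrate and for every real matrix $\B M$.

Write $\theta=t\theta_0$ with $0\leq t\leq\epsilon$, and let $w=\B E:\B M/|\B E|$. Using $|\B M|^2\geq w^2$ and Eq.~\eqref{Key},
\begin{equation}
\epsilon|\B M|^2-2\theta N=(\epsilon-t)|\B M|^2+tQ\geq(\epsilon+\theta)w^2 .
\end{equation}
The bracket in \eqref{Local} is therefore at least
\begin{equation}
\chi|\B E|^2-2\chi|\B E|w+(\epsilon+\theta)w^2\;\geq\;\chi|\B E|^2\,\frac{1+\theta}{\epsilon+\theta}.
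\end{equation}
The largest admissible $\theta$ is $\min\{\epsilon\theta_0,\theta_*\}$, which proves Eq.~\eqref{Main}. The first entry is the minimum precisely when $\epsilon(\epsilon+1)\leq2\eta^2$. Letting $\chi\to0$ in \eqref{Main} and \eqref{Spectral} also bounds the second Born term:
\begin{equation}\label{LambdaUp}
\bar\lambda\leq\frac{2\eta^2}{2\eta^2+1}.
\end{equation}

For $\eta=1$ we have $\theta=1/2$, which gives the lower bound in \eqref{MainFree}. In this case $K$ is the projector $\Pi$ onto gradient fields, restricted to $V$. With the atom at the origin, $1_V\B E=g\,(3\B n\otimes\B n-\mathbb I)$, where $g=1_V/(4\pi r^3)$. Appendix \ref{AppB} shows that every square-integrable $g$ obeys
\begin{equation}\label{Mellin}
\big\|\Pi\,[g\,(3\B n\otimes\B n-\mathbb I)]\big\|^2\geq\|g\|^2 .
\end{equation}
Since $|3\B n\otimes\B n-\mathbb I|^2=6$, it follows that
\begin{equation}\label{LambdaFree}
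\tfrac16\leq\bar\lambda\leq\tfrac23\qquad(\eta=1).
\end{equation}
Convexity gives $(1+\chi\lambda)^{-1}\leq1-\lambda+\lambda/\epsilon$ on $[0,1]$. Inserting this in \eqref{Spectral} and using $\bar\lambda\geq1/6$ proves the upper bound in \eqref{MainFree}.

\subsection{Extremal geometries}

Take $V$ to be an ellipsoid centred at a point with $z>0$, with principal directions $\B k_i$ and depolarisation factors $L_i$. As it shrinks, $\B E$ becomes uniform across it and its interaction with its own image vanishes. The standard solution for an ellipsoid \cite{LL} then gives
\begin{equation}
\frac{\R}{\R_1}\to\sum_{i=1}^3\frac{|\B k_i\cdot\B E|^2}{|\B E|^2}\,\frac{1}{1+\chi L_i}.
\end{equation}
Flatten the ellipsoid into a flake with normal $\B k$, so that $L_i\to(0,0,1)$. The ratio becomes $1-f+f/\epsilon$, with $f=|\B k\cdot\B E|^2/|\B E|^2$. Finally move the flake towards the point of the surface directly below the atom, where $\B E\propto\text{diag}(-1,-1,2\eta)$. The two orientations give
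\begin{equation}\label{Flakes}
\frac{\R}{\R_1}\to\frac{\epsilon+2\eta^2}{\epsilon(1+2\eta^2)}\quad\text{(horizontal)},\qquad
\frac{\R}{\R_1}\to1-\frac{1-1/\epsilon}{4\eta^2+2}\quad\text{(vertical)}.
\end{equation}

The horizontal value equals $(1+\theta)/(\epsilon+\theta)$ at $\theta=\epsilon/(2\eta^2)$. The lower bound in \eqref{Main} is thus optimal for $\epsilon(\epsilon+1)\leq2\eta^2$, and \eqref{LambdaUp} is optimal for all $\eta$. The vertical value shows that the upper bound in \eqref{MainFree} is optimal. It also shows that the upper bound in \eqref{Main} exceeds the optimal one by less than $1/(4\eta^2+2)$.

For the remaining constant, take $\eta=1$ and let $V$ be the exterior of a sphere of radius $b$ centred on the atom. Then $\R_1=\chi/(2\pi b^3)$, while Onsager's reaction field \cite{Onsager} gives $\R=3\chi/[2\pi b^3(2\epsilon+1)]$. The lower bound in \eqref{MainFree} is attained exactly. Among all bodies of given permittivity and given $\int_Vr^{-6}$, the spherical cavity therefore has the weakest response.

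The cavity also shows that these constants cannot be kept unchanged when retardation is included. Its small-radius expansion \cite{SKW}, continued to imaginary frequency, reads
\begin{equation}
\R=\frac{3\chi}{2\pi b^3(2\epsilon+1)}\left[1-\frac{3(4\epsilon+1)}{5(2\epsilon+1)}(\xi b)^2+O(\xi^3b^3)\right].
\end{equation}
Dividing by the term linear in $\chi$ gives a ratio $3/(2\epsilon+1)$ times $1-2\chi(\xi b)^2/(10\epsilon+5)+\dots$, which is below the static bound. At finite frequency one should use \eqref{Retarded}.

\subsection{Simple demonstration: Decay rate near a lossy feature}

For a transition of dipole moment $d$ and frequency $\omega_\text{A}$, the deposition changes the orientation-averaged decay rate by $\Delta\Gamma=\frac23|d|^2\,\text{Im}\,\R(\omega_\text{A})$ \cite{SB}. We consider the non-retarded regime, in which this is the rate of absorption by the deposition. We take the substrate to be transparent, with real $\eta(\omega_\text{A})\geq1$. Then $\B E$ and $K$ are the same as above, and \eqref{Spectral} holds with complex $\chi$. Its imaginary part gives the ratio to the first-order rate $\Delta\Gamma_1$:
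\begin{equation}
\frac{\Delta\Gamma}{\Delta\Gamma_1}=\int_0^1\frac{d\nu(\lambda)}{|1+\chi\lambda|^2}.
\end{equation}

Suppose that $0<\text{Im}\,\chi\leq\sqrt3\,\text{Re}\,\chi$. The integrand is proportional to $[(\lambda+\text{Re}\,\chi^{-1})^2+(\text{Im}\,\chi^{-1})^2]^{-1}$. It is decreasing, and its second derivative has the sign of $3(\lambda+\text{Re}\,\chi^{-1})^2-(\text{Im}\,\chi^{-1})^2\geq0$. Jensen's inequality and \eqref{LambdaUp} then give
\begin{equation}
\frac{(2\eta^2+1)^2}{|2\eta^2\epsilon+1|^2}\leq\frac{\Delta\Gamma}{\Delta\Gamma_1}\leq1 .
\end{equation}
For $\eta=1$ we can also bound the integrand above by its chord and use \eqref{LambdaFree}:
\begin{equation}\label{Decay}
\frac{9}{|2\epsilon+1|^2}\leq\frac{\Delta\Gamma}{\Delta\Gamma_1}\leq\frac{5+|\epsilon|^{-2}}{6}.
\end{equation}
Both constants in \eqref{Decay} are optimal. The cavity has $\nu$ concentrated at $\lambda=2/3$, while the vertical flake has weights $5/6$ and $1/6$ at $\lambda=0$ and $1$. The non-radiative factor of the real-cavity model \cite{SKW} is thus the smallest that any shape can produce in this range of $\epsilon$.

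\section{Casimir-Polder potential of a lithographed surface}

\subsection{Bounds on the potential}

For a ground-state atom of isotropic polarisability $\alpha$, the deposition changes the Casimir-Polder potential by \cite{SB}
\begin{equation}\label{CPU}
\Delta U=-\frac1{2\pi}\int_0^\infty d\xi\;\alpha(i\xi)\,\R(i\xi).
\end{equation}
Replacing $\R$ by $\R_1$ gives the first-order shift $\Delta U_1$. As $\alpha(i\xi)>0$, each bound on $\R$ can be integrated over frequency with the actual dispersion of the materials. Equation \eqref{Retarded} then encloses $\Delta U$ at all distances. It applies to metals too, since their permittivities are finite for $\xi>0$.

Denote the lower bound in \eqref{Main} by $L(\epsilon,\eta)$. It is non-increasing in both arguments, and passive permittivities decrease along the imaginary axis. For insulators in the non-retarded regime we therefore have
\begin{equation}\label{CPBound}
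L\big(\epsilon(0),\eta(0)\big)\,|\Delta U_1|\leq|\Delta U|\leq|\Delta U_1| .
\end{equation}
If the substrate and the deposition are of the same material, $L=(1+2\epsilon)/(1+2\epsilon^2)$. For non-dispersive media $\Delta U/\Delta U_1=\R/\R_1$, so all the optimality statements above carry over to the potential. They also hold at any distance in the high-temperature limit, where \eqref{CPU} is replaced by the zero-frequency term $-\frac12k_BT\alpha(0)\R(0)$.

Equation \eqref{MainFree} limits the error of pairwise summation. With molecular polarisabilities fixed by the Clausius-Mossotti relation, the pairwise sum $U_\text{PW}$ is obtained by replacing $\R$ with $3\R_1/(\epsilon+2)$. The exact response is at least $(\epsilon+2)/(2\epsilon+1)$ times this at each frequency. For a body of any shape and any dispersion in vacuum, the non-retarded potential therefore obeys
\begin{equation}
|U|\geq\tfrac12\,|U_\text{PW}| .
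\end{equation}
The factor $1/2$ is approached by the cavity as $\epsilon\to\infty$.

\subsection{Finite grating}

Reference \cite{Bennett} considered the non-retarded potential of a finite grating with $\epsilon=1.8$ on a perfect mirror. This is the limit $\eta\to\infty$, in which the exact shift lies between $0.55$ and $1$ times the first-order one. By \eqref{Flakes}, no narrower range than $[1/\epsilon,1]$ holds for all shapes on a mirror. On a substrate of the same material as the grating, the lower constant rises to $0.61$. For a free-standing grating the range is $0.65$ to $0.93$. These values are rounded outwards.

The same reference reports that the periodicity of the first-order potential continues past the end of the grating. We can examine this analytically. Let $\rho$ be the lateral distance from the atom to a point of $V$, and put
\begin{equation}
A_1=r_1^{-3},\qquad A_2=\beta r_2^{-3},\qquad a_i=r_i^{-2},\qquad \sigma_i=a_i\rho^2\in[0,1].
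\end{equation}
From \eqref{Image},
\begin{equation}
16\pi^2|\B E|^2=6A_1^2+6A_2^2+2A_1A_2(2-3\sigma_1-3\sigma_2).
\end{equation}
At fixed $z$ and $z_\text{A}$ we have $\partial A_i/\partial\rho^2=-\frac32a_iA_i$ and $\partial\sigma_i/\partial\rho^2=a_i(1-\sigma_i)\geq0$. Hence
\begin{equation}
16\pi^2\frac{\partial|\B E|^2}{\partial\rho^2}\leq-18(a_1A_1^2+a_2A_2^2)+12A_1A_2(a_1+a_2)\leq-6(a_1A_1^2+a_2A_2^2).
\end{equation}
The last step uses $(A_1-A_2)(a_1A_1-a_2A_2)\geq0$, which follows from $r_1\leq r_2$ and $\beta\leq1$.

Once the atom is past the end of the grating, moving it further away increases $\rho$ for every point of $V$. So $|\Delta U_1|$ decreases strictly, and the first-order lateral force always points towards the grating. The first-order potential has no maxima or minima in this region, and \eqref{CPBound} confines the exact potential between two monotonic curves. The potential in Ref.~\cite{Bennett} was computed without the part of the first-order term that is independent of the reflection coefficients. That part describes direct scattering by the deposition and is included in \eqref{RDef}.

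\section{Conclusions}

We have turned the first Born approximation for a half-space with a deposition into rigorous bounds on the exact response of an isotropic atom. They hold for arbitrary shapes, sharp edges included, and need no assumption of weak contrast. The general result is Eq.~\eqref{Retarded}. In the non-retarded regime it leads to the lower bound \eqref{Main}, which is optimal when $\epsilon(\epsilon+1)\leq2\eta^2$. For a body in vacuum, Eqs.~\eqref{MainFree} and \eqref{Decay} give the optimal constants on both sides.

Three cases are not settled. We have not shown that the lower bound is optimal when $\eta>1$ and $\epsilon(\epsilon+1)>2\eta^2$. For $1<\eta<\infty$ the optimal upper constant is located only to within $1/(4\eta^2+2)$. We also make no claim of optimality for \eqref{Retarded} at finite frequency.

\appendix

\section{Inequality for the field of a dipole and its image}\label{AppA}

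Here we prove Eq.~\eqref{Key}. For $\eta=1$,
\begin{equation}
Q=\tfrac32|\B M^0|^2+\tfrac12|\B M^a|^2,
\end{equation}
where $\B M^0$ is the symmetric traceless part of $\B M$ and $\B M^a$ its antisymmetric part. In this case $\B E$ is symmetric and traceless throughout space, so \eqref{Key} is the Cauchy-Schwarz inequality for $\B E:\B M^0$.

Now let $\eta>1$. Equation \eqref{Squares} at $\theta=\theta_0$ shows that $Q$ is positive definite, the coefficient of $p_+^2$ being $1-\eta^{-2}$. Let $Q^{-1}$ be the quadratic form of the inverse matrix. Since $(\B E:\B M)^2\leq Q^{-1}(\B E)\,Q(\B M)$, it suffices to show that
\begin{equation}
F\equiv2\eta^2|\B E|^2-(2\eta^2+1)\,Q^{-1}(\B E)\geq0 .
\end{equation}

The form $Q$ is invariant under rotations about the $z$ axis. We may therefore place the atom and the field point in the $xz$ plane, so that $E_{xy}=E_{yx}=E_{yz}=E_{zy}=0$. We drop the factor $4\pi$ in \eqref{Image} and write $\B t_i=\B T_i\hat{\B z}$. The $\B T_i$ are symmetric and traceless, so
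\begin{align}
u\equiv-(E_{xx}+E_{yy})&=t_{1z}-\beta t_{2z}, & E_{zz}&=t_{1z}+\beta t_{2z},\notag\\
E_{zx}&=t_{1x}-\beta t_{2x}, & E_{xz}&=t_{1x}+\beta t_{2x}.
\end{align}
With $v=E_{xx}-E_{yy}$ we have $|\B E|^2=\frac12(u^2+v^2)+E_{zz}^2+E_{xz}^2+E_{zx}^2$. Inverting \eqref{Squares} block by block gives
\begin{equation}
Q^{-1}(\B E)=E_{zz}^2+\frac{(\eta u-E_{zz})^2}{2(\eta^2-1)}+\frac{v^2}{2(1+\theta_0)}
+\frac{4\eta\left[\eta(E_{xz}^2+E_{zx}^2)-E_{xz}E_{zx}\right]}{4\eta^2-1}.
\end{equation}
The terms in $v^2$ cancel from $F$, leaving $F=F_z+F_x$ with
\begin{align}
F_z&=\eta^2u^2-E_{zz}^2-\frac{(2\eta^2+1)(\eta u-E_{zz})^2}{2(\eta^2-1)},\notag\\
F_x&=\frac{2\eta}{4\eta^2-1}\left[(4\eta^2+2)E_{xz}E_{zx}-3\eta(E_{xz}^2+E_{zx}^2)\right].
\end{align}
We substitute $\eta u-E_{zz}=(\eta-1)(t_{1z}-t_{2z})$ and $\eta u+E_{zz}=(\eta+1)t_{1z}-\beta(\eta-1)t_{2z}$ into the first line, and the expressions for $E_{xz}$ and $E_{zx}$ into the second. This gives
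\begin{align}
F_z&=\tfrac12\beta\,(t_{1z}-t_{2z})^2+2\eta\beta\,(t_{1z}^2-t_{2z}^2),\notag\\
F_x&=2\eta\beta\left[\frac{2\eta+2}{2\eta+1}\,t_{1x}^2-\frac{2\eta-2}{2\eta-1}\,t_{2x}^2\right]\geq2\eta\beta\,(t_{1x}^2-t_{2x}^2).
\end{align}
Hence $F\geq2\eta\beta\,(|\B t_1|^2-|\B t_2|^2)$. Finally,
\begin{equation}
|\B t_i|^2=\frac{\rho^2+4\zeta_i^2}{(\rho^2+\zeta_i^2)^4},\qquad \zeta_1=|z-z_\text{A}|\leq\zeta_2=z+z_\text{A}.
\end{equation}
The derivative of this expression with respect to $\zeta_i^2$ is $-12\zeta_i^2/(\rho^2+\zeta_i^2)^5\leq0$. So $|\B t_1|\geq|\B t_2|$ and $F\geq0$.

\section{Diagonalisation of the second Born term}\label{AppB}

Here we prove Eq.~\eqref{Mellin}. Both sides are continuous in $L^2$. It is therefore enough to treat finite sums $g=r^{-3/2}\sum g_{lm}(\ln r)Y_{lm}(\B n)$ with smooth, compactly supported $g_{lm}$. Let $\B P=g\,(3\B n\otimes\B n-\mathbb I)$. Then $\|\Pi\B P\|^2$ is the sum over the three columns of $\int\varrho_j^*(-\nabla^2)^{-1}\varrho_j$, where $\varrho_j=\nabla\cdot\B P_j$.

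Fourier transforming in $\ln r$ resolves $g$ into modes $r^{-3/2+i\tau}Y_{lm}$. The columns of $(3\B n\otimes\B n-\mathbb I)/r^3$ are divergence-free for $r>0$. For one mode, the three $\varrho_j$ thus form the vector
\begin{align}
&r^{-5/2+i\tau}\left[(3+2i\tau)\,\B nY_{lm}-\nabla_\Omega Y_{lm}\right]\notag\\
&\qquad=\frac{r^{-5/2+i\tau}}{2l+1}\left[(2-l+2i\tau)\,\B Z^-_{lm}+(l+3+2i\tau)\,\B Z^+_{lm}\right].
\end{align}
Here $\nabla_\Omega$ is the gradient on the unit sphere, and
\begin{equation}
\B Z^-_{lm}=l\,\B nY_{lm}+\nabla_\Omega Y_{lm},\qquad \B Z^+_{lm}=(l+1)\,\B nY_{lm}-\nabla_\Omega Y_{lm}.
\end{equation}
These vector harmonics are mutually orthogonal, with squared norms $l(2l+1)$ and $(l+1)(2l+1)$ respectively. Their Cartesian components are spherical harmonics of degree $l-1$ and $l+1$.

In the sector of degree $n$, the radial kernel of $(-\nabla^2)^{-1}$ is $(rr')^{-1/2}e^{-(n+1/2)|\ln(r/r')|}/(2n+1)$. Its Fourier multiplier in $\ln r$ is $[(n+\frac12)^2+\tau^2]^{-1}$. By Plancherel's theorem, $\|\Pi\B P\|^2$ and $\|g\|^2$ are both diagonal in $(l,m,\tau)$, and the ratio of their weights is
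\begin{equation}
S_l(\tau)=\frac{l}{2l+1}\,\frac{(l-2)^2+4\tau^2}{(l-\frac12)^2+\tau^2}+\frac{l+1}{2l+1}\,\frac{(l+3)^2+4\tau^2}{(l+\frac32)^2+\tau^2}.
\end{equation}
The first term is absent for $l=0$. We have $|l-2|\leq2l-1$ for $l\geq1$, and $l+3\leq2l+3$ for all $l$. Each term is therefore non-decreasing in $\tau^2$, and
\begin{equation}
S_l(\tau)\geq S_l(0)=1+\frac{3(2l+1)^2+24}{\left[(2l+1)^2-4\right]^2}>1 .
\end{equation}
This proves \eqref{Mellin}. As a check, $S_l(\tau)\leq4$ with equality for $l=0$. This reproduces $\bar\lambda\leq2/3$ and its attainment by the spherical cavity.

\end{document}
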